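# Dynamical quasi-condensation of hard-core bosons released from a Fock state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ hard-core bosons on $\mathbb Z$ start from $N$ consecutive sites and expand freely. Rigol and Muramatsu observed numerically that this uncorrelated state develops two quasi-condensates, with momenta $\pm\pi/2$. We prove this and find the leading asymptotics of each occupation number, constant included, uniformly for $1\ll t\le N^{3-\epsilon_0}$. The largest occupation numbers grow like $\sqrt t$, have order $\sqrt N$ when $t$ is comparable to $N$, and then decay like $N^{3/4}t^{-1/4}$. The proof rests on Fisher-Hartwig asymptotics for minors of the discrete Bessel kernel.

## 1. Introduction

### 1.1. Quasi-condensation in and out of equilibrium.

Dynamical quasi-condensation was discovered by Rigol and Muramatsu in 2004 [RM]. Their system consists of hard-core bosons on $\mathbb Z$ with Hamiltonian
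$$H=-\tfrac12\sum_x\left(b_x^*b_{x+1}+b_{x+1}^*b_x\right).$$
Operators at different sites commute, while $b_x^2=0$ and $b_xb_x^*+b_x^*b_x=1$. At time zero the sites $-N,\dots,-1$ are occupied and all others are empty. The *one-body density matrix* at time $t$ is
$$\rho(x,y):=\langle b_y^*b_x\rangle_t ,$$
and its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots\ge0$ are the *occupation numbers*.

Initially $\rho$ is diagonal and $\lambda_1=1$. The computations in [RM] show that two coherent lobes then form at the ends of the cloud. Within them $\rho$ behaves like $e^{\pm i\pi(x-y)/2}|x-y|^{-1/2}$. The top eigenvalue is doubly degenerate. It grows like $\sqrt t$ independently of $N$, reaches a maximum proportional to $\sqrt N$, and decays slowly. The associated momentum peaks were later seen in an optical lattice [V].

In equilibrium such power laws have a long history. Lenard [Le] expressed the ground state density matrix of impenetrable bosons on a circle as a Toeplitz determinant with a singular symbol, and its asymptotics are covered by a theorem of Widom [W]. The lattice amplitude goes back to McCoy [Mc]. The harmonic trap leads to a Hankel determinant [FFGW], whose asymptotics were proved by Krasovsky [K].

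Out of equilibrium, the phenomenon has been explained by methods of theoretical physics. Lancaster and Mitra [LM] computed local correlations in a melting domain wall. Vidmar, Iyer and Rigol [VIR] described that state as the ground state of a time-dependent Hamiltonian. The closest work to ours is that of Takács, Scopa, Calabrese, Vidmar and Dubail [T]. They derived an asymptotic formula for $\rho$ in exactly the present setting from quantum generalized hydrodynamics [RCDD], an effective field theory (see also [BD]). The pointwise formula in Theorem 3.2 should therefore be regarded as a prediction of that theory. To our knowledge, neither this formula nor the laws for $\lambda_1$ found in [RM] had been proved.

### 1.2. The idea of the proof.

The entries of $\rho$ are cofactors of $1-2P$, where $P$ is a projection made of Bessel functions. We characterize the determinant and one cofactor of $1-\gamma P$ in a lobe by a $3\times3$ Riemann-Hilbert problem in the momentum variable. This problem has four stationary phase points and no turning points.

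Write $1-\gamma=e^{2\pi i\beta}$. For $\operatorname{Re}\beta<1/2$ the problem is accessible to the method of Deift and Zhou [DZ]. We join its local solutions with nonanalytic cutoffs and correct the result by solving a $\bar\partial$ problem, a technique of McLaughlin and Miller [MM]. The resulting estimates are scale invariant, which matters when $t\gg N$ and the stationary points approach one another. The physical value $\beta=1/2$ is then reached by the maximum principle. Analyticity in Fisher-Hartwig parameters was exploited in a similar spirit by Ehrhardt and Silbermann [ES].

Pointwise asymptotics do not determine eigenvalues. One must also control the neighborhood of the diagonal, the fronts, and the zone where the two light cones overlap. For this we prove a one-sided estimate of Landau-Widom type [LW], in which each pair of Fermi points contributes a factor $|x-y|^{-1/2+\epsilon}$.

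### 1.3. Outline and summary of results.

The determinant formulae and the Riemann-Hilbert problem are given in §2. In §3 we find the asymptotics of $\rho(x,y)$ in the lobes. In §4 we prove our main result, Theorem 4.1, which describes $\rho$ in operator norm. The laws for the occupation numbers and for the momentum peaks are its corollaries.

In the overlap zone we prove only an upper bound for $\rho$, and not the finer formula predicted in [T]. We do not treat times of order $N^3$ or larger.

### 1.4. Notation.

Fix $\epsilon_0\in(0,1)$. Throughout, $t_0\le t\le N^{3-\epsilon_0}$, where $t_0=t_0(\epsilon_0)$ is large. Put
$$h:=\min(2,N/t),\qquad \Lambda:=th^{3/2},\qquad\text{so that}\qquad t^{\epsilon_0/6}\le\Lambda\le3t .$$
The *right lobe* is the interval $(t-ht,t)$. The *overlap zone* is $(-t,t-N)$, which is empty if $t\le N/2$. The reflection $x^*:=-N-1-x$ preserves $H$ and the initial state, so $\rho(x^*,y^*)=\rho(x,y)$.

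An absolute constant $\kappa\in(0,1/8]$ will be fixed in §3.2. Set
$$\delta:=\Lambda^{-\kappa},\qquad L:=ht\delta=t^{1/3}\Lambda^{2/3-\kappa},\qquad I:=\mathbb Z\cap[t-ht+L,\ t-L].$$
The number $\epsilon>0$ is small in terms of $\epsilon_0$ and $\kappa$; in particular $L/t^{1/3+\epsilon}\to\infty$. Constants may depend on $\epsilon_0$ and $\epsilon$, but not on $N$, $t$ or the sites. A quantity is *negligible* if it is $O(t^{-k})$ for every $k$.

The compression of a matrix $P$ to a set $B$ is $P_B$, the adjugate is $\operatorname{adj}$, and $\chi_B$ is an indicator function. The Barnes function is $G$, and
$$A:=\frac{G(3/2)^4}{\pi\sqrt2}=0.2941\ldots .$$

## 2. The Riemann-Hilbert Problem for the Density Matrix

Identify the basis vector $e_j\in\ell^2(\mathbb Z)$ with $z^j$ on the unit circle, and let
$$\Omega_t(z):=e^{t(z-1/z)/2}=\sum_nJ_n(t)z^n .$$
Define the orthogonal projections $\Pi:=\Omega_t\chi_{\{j<0\}}\Omega_t^{-1}$ and $P:=\Omega_t\chi_{[-N,-1]}\Omega_t^{-1}$. Thus
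$$\Pi(j,k)=\sum_{n\ge1}J_{j+n}(t)J_{k+n}(t),\qquad P(j,k)=\Pi(j,k)-\Pi(j+N,k+N).$$
The kernel $\Pi$ is the discrete Bessel kernel of [BOO, J].

By the Jordan-Wigner transformation, the wave function at $x_1<\dots<x_N$ is $\det[i^{x_k+n}J_{x_k+n}(t)]_{k,n=1}^N$. Hence $\rho(x,y)=i^{x-y}r(x,y)$, where $r$ is real and symmetric and $r(x,x)=P(x,x)$. For $x<y$, Wick's theorem gives the standard formula [LSM]
$$r(x,y)=\tfrac12\operatorname{adj}(1-2P_{[x,y]})(x,y).\tag{2.1}$$
With $K:=P_{(x,y)}$, a Schur complement turns this into
$$r(x,y)=P(x,y)\det(1-2K)+2\sum_{x<j,k<y}P(x,j)\operatorname{adj}(1-2K)(j,k)\,P(k,y).\tag{2.2}$$

We will often use the following two facts.

**(F1)** *For $0\le t'\le t$, the operator $\Omega_{t'}\chi_{\{j<n\}}\Omega_{t'}^{-1}-\chi_{\{j<n\}}$ differs from its compression to $|j-n|\le t'+t^{1/3+\epsilon}$ by an operator of negligible trace norm.* Indeed, Cauchy's estimate on $|z|=\exp(\pm t^{-1/3})$ gives $|J_k(t')|\le C\exp(-(|k|-t')t^{-1/3})$.

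**(F2)** *Corresponding cofactors of two contractions differ by at most the trace norm of their difference.* To see this, differentiate the cofactor along the segment joining the two matrices, and note that the adjugate of a contraction is a contraction.

Now fix integers $x<y$ and $\gamma\in\mathbb C$, and put
$$M:=1-\gamma\Pi_{[x,y]},\qquad \mathbf E(z):=\operatorname{diag}(z^x,\Omega_t(z),z^{y+1}),\qquad \mathbf S:=\begin{pmatrix}0&0&-1\\0&1&\gamma\\1&1&1\end{pmatrix}.$$
The unit circle is oriented counterclockwise, so its $+$ side is the inside.

**Riemann-Hilbert Problem 2.1.** *Find a $3\times3$ matrix $\mathbf\Phi(z)$ as follows.*

- **Analyticity.** *$\mathbf\Phi\mathbf E^{-1}$ is analytic for $|z|\ne1$ and has continuous boundary values.*
- **Jump Condition.** *$\mathbf\Phi_+=\mathbf\Phi_-\mathbf S$ on $|z|=1$.*
- **Normalization.** *$\mathbf\Phi\mathbf E^{-1}=\mathbb I+\mathbf Yz^{-1}+O(z^{-2})$ as $z\to\infty$, for some constant matrix $\mathbf Y$.*

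**Proposition 2.1.** *If this problem has a solution, then $M$ is invertible, $M^{-1}(x,y)=Y_{13}$, and*
$$\partial_\gamma\log\det M=\frac1{2\pi i}\oint\operatorname{tr}\left(\mathbf\Phi_+^{-1}\frac{d\mathbf\Phi_+}{dz}\,\mathbf S^{-1}\partial_\gamma\mathbf S\right)dz.\tag{2.3}$$

The right side of (2.3) is a Malgrange form; see [Be] for the general theory.

*Proof.* Since $\det\mathbf S=1$, Liouville's theorem gives $\det(\mathbf\Phi\mathbf E^{-1})=1$. Both boundary values continue analytically across the circle.

Given $g$ analytic near the circle, consider row vectors $\phi$ such that $\phi\mathbf E^{-1}$ is analytic off the circle and vanishes at infinity, and $\phi_+=\phi_-\mathbf S-(0,0,g)$. The unique such vector is
$$\phi(z)=-\frac1{2\pi i}\oint\frac{(0,0,g(z'))\,\mathbf\Phi_+(z')^{-1}}{z'-z}\,dz'\ \mathbf\Phi(z).$$
Let $Q=\chi_{[x,y]}$. The three components of the jump condition say, in turn:

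- $p:=\phi_{+,1}=\phi_{-,3}$ lies in the range of $Q$;
- $\phi_{-,2}=-\Pi p$;
- $\phi_{+,3}+\phi_{-,1}=p-\gamma\Pi p-g$, whence $Mp=Qg$.

Thus $M$ is invertible, and $\Pi M^{-1}Q$ has the kernel
$$\frac{[\mathbf\Phi_+(z')^{-1}\mathbf\Phi_-(z)]_{32}}{2\pi i\,(z'-z)} .$$
This kernel is smooth because $(\mathbf S^{-1})_{32}=0$. Integrating it along the diagonal and using $\partial_\gamma\log\det M=-\operatorname{tr}(\Pi M^{-1}Q)$ gives (2.3).

Finally, take the first row of $\mathbf\Phi$ and subtract $z^x$ from its first entry for $|z|>1$. The result is the vector $\phi$ for $g=z^x$, and the coefficient of $z^y$ in the corresponding $p$ is $Y_{13}$. As $M$ is symmetric, $M^{-1}(x,y)=Y_{13}$. ∎

## 3. Correlations in the Lobes

### 3.1. Asymptotic formulae for determinants and for $\rho(x,y)$.

In this section $x,y\in I$ and $y-x\ge L/2$. Write $s:=1-\gamma=e^{2\pi i\beta}$. Define $0<\theta_3<\theta_1<\pi$ by $t\cos\theta_1=x$ and $t\cos\theta_3=y+1$, and put
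$$\mathcal N:=\frac{t\sin\theta_1-x\theta_1-t\sin\theta_3+(y+1)\theta_3}{\pi},\qquad X_j:=4t\sin^3\theta_j\,\frac{\sin\frac{\theta_1-\theta_3}2}{\sin\frac{\theta_1+\theta_3}2}\quad(j=1,3),$$
$$X:=\sqrt{X_1X_3},\qquad X_0:=2\pi t\sqrt{\sin\theta_1\sin\theta_3}\,\sin\tfrac{\theta_1-\theta_3}2 .$$

**Theorem 3.1.** *Uniformly for $0\le\operatorname{Re}\beta\le3/8$ and $|\operatorname{Im}\beta|\le1$,*
$$\det M=e^{2\pi i\beta\mathcal N}X^{-2\beta^2}\,[G(1+\beta)G(1-\beta)]^2\left(1+O(\Lambda^{-1/16})\right).\tag{3.1}$$
*If in addition $\operatorname{Re}\beta\ge1/4$, then*
$$M^{-1}(x,y)=e^{-i\pi\mathcal N+i(\frac12-\beta)(\theta_1+\theta_3)}\,\frac{X^{2\beta}\,\Gamma(1-\beta)^2\sin\pi\beta}{X_0}\left(1+O(\Lambda^{-1/16})\right).\tag{3.2}$$

**Theorem 3.2.** *Uniformly for $x,y\in I$ with $|x-y|\ge L/2$,*
$$\rho(x,y)=A\,e^{i\pi(x-y)/2}\,\frac{(1-x^2/t^2)^{1/8}(1-y^2/t^2)^{1/8}}{|x-y|^{1/2}}\left(1+O(\Lambda^{-1/32})\right).$$

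◁ **Remark:** The constant $A$ is the amplitude of the half-filled ground state. The formula in the left lobe follows by reflection and carries the opposite momentum. ▷

### 3.2. Steepest descent analysis.

Put $z=e^{i\theta}$, so that the $+$ side is $\operatorname{Im}\theta>0$. Primes on matrices denote derivatives in $\theta$, and dots denote derivatives in $\beta$. The assumptions on $x,y$ give
$$\theta_1\le C\sqrt h,\qquad \min(\theta_3,\ \theta_1-\theta_3,\ \pi-\theta_1)\ge c\,\delta\sqrt h .$$
Let $w:=c_0\delta\sqrt h$, where $c_0$ is a sufficiently small absolute constant. Then $tw^3=c_0^3\delta^3\Lambda$. Put
$$\mathcal E:=\Lambda^{\operatorname{Re}\beta-1/2}\le\Lambda^{-1/8}.$$

We write $O_\delta(F)$ for a quantity bounded by $C\delta^{-C'}F$, where $C'$ is absolute and independent of $\kappa$. For example, $\log\Lambda=O_\delta(1)$. Only finitely many exponents $C'$ occur below, and we fix $\kappa$ so that $\delta^{-C'}\le\Lambda^{1/16}$ for all of them.

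#### 3.2.1. Factorization of the jump matrix. Local solutions.

We have $\mathbf E'\mathbf E^{-1}=i\operatorname{diag}(v_1,v_2,v_3)$, where $(v_1,v_2,v_3)=(x,\ t\cos\theta,\ y+1)$. The four *crossings* $\pm\theta_1,\pm\theta_3$ divide the circle into four arcs, and the order of the $v_j$ is constant on each arc.

Gaussian elimination in decreasing order of the $v_j$ gives $\mathbf S=\mathbf U_-^{-1}\mathbf D\mathbf U_+$ on each arc. Here $\mathbf U_\pm$ has unit diagonal, its off-diagonal $(j,k)$ entry vanishes unless $\pm(v_j-v_k)>0$, and
$$\mathbf D=\begin{cases}\mathbb I,&\theta_1<|\theta|\le\pi,\\ \operatorname{diag}(s^{-1},s,1),&\theta_3<|\theta|<\theta_1,\\ \operatorname{diag}(s^{-1},1,s),&|\theta|<\theta_3.\end{cases}$$

For $j=1,3$ let
$$f_j(z):=\log\frac{z-e^{i\theta_j}}{z-e^{-i\theta_j}},$$
with cut along the arc $|\theta|\le\theta_j$ and with $f_j(\infty)=0$. On the circle, $\operatorname{Im}f_{j,+}$ equals $\theta_j+\pi$ on the cut and $\theta_j$ off it. Define
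$$\mathbf\Delta:=\operatorname{diag}\left(e^{-\beta f_1},e^{\beta(f_1-f_3)},e^{\beta f_3}\right),\qquad\mathbf Z:=\mathbf\Delta\mathbf E .$$
Then $\mathbf Z_+=\mathbf Z_-\mathbf D$. At distance at least $w$ from the crossings, $\mathbf\Delta^{\pm1}$ and $\dot{\mathbf\Delta}$ are $O_\delta(1)$.

We cover the sphere by open patches of three kinds. Each patch carries a matrix $\mathbf\Psi_\alpha$ that is analytic off the circle and, where the patch meets the circle, has exactly the jump $\mathbf S$.

*Caps.* On the two sets $\pm\operatorname{Im}\theta>w$, take $\mathbf\Psi_\alpha:=\mathbf Z$. (At $z=0,\infty$ analyticity refers to $\mathbf Z\mathbf E^{-1}$.)

*Strips.* For each arc, take the set where $|\operatorname{Im}\theta|<4w$ and $\operatorname{Re}\theta$ lies in the arc at distance more than $w$ from its ends. There put $\mathbf\Psi_\alpha:=\mathbf Z\mathbf U_\pm$ for $\pm\operatorname{Im}\theta>0$.

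We have
$$\log|E_{jj}/E_{kk}|=-\operatorname{Im}\theta\,\left[(v_j-v_k)(\operatorname{Re}\theta)+O(tw^2)\right].$$
At distance at least $w$ from its zeros, $|v_j-v_k|$ exceeds a large multiple of $tw^2$, because $c_0$ is small. Therefore
$$\mathbf Z\mathbf U_\pm\mathbf Z^{-1}-\mathbb I\ \text{ is }O_\delta(1)\text{ on the strip, and is negligible for }|\operatorname{Im}\theta|\ge w.\tag{3.3}$$

*Squares.* For each crossing $a$, take the set $|\operatorname{Re}\theta-a|<4w$, $|\operatorname{Im}\theta|<4w$. Let $(j,k)$ be the indices that cross at $a$, ordered so that $v_j>v_k$ to the right of $a$. Matrices of size $2\times2$ will act on these indices, in this order, and as the identity on the third index.

Block elimination gives
$$\mathbf S=\mathbf V_-^{-1}\mathbf D_a\mathbf\Sigma\mathbf V_+,\qquad\mathbf\Sigma=\begin{pmatrix}1&\nu_1\\\nu_2&1+\nu_1\nu_2\end{pmatrix},\qquad1+\nu_1\nu_2=e^{-2\pi iq}.$$
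Here $\mathbf D_a$ is the value of $\mathbf D$ to the right of $a$. The matrices $\mathbf V_\pm$ have the same triangular pattern as $\mathbf U_\pm$, and their off-diagonal entries all involve the third index. So (3.3) holds for $\mathbf V_\pm$ throughout the square.

In the natural order of the indices, the nontrivial block of $\mathbf D_a\mathbf\Sigma$ is $\left(\begin{smallmatrix}1&1\\-\gamma&s\end{smallmatrix}\right)$ at $\pm\theta_1$ and $\left(\begin{smallmatrix}1&\gamma\\1&1\end{smallmatrix}\right)$ at $\pm\theta_3$. This gives the following table, whose last column is explained below.

| $a$ | $(j,k)$ | $q$ | $(\nu_1,\nu_2)$ | $\omega_a$ |
|---|---|---|---|---|
| $\theta_1$ | $(1,2)$ | $-\beta$ | $(1,-\gamma)$ | $-\log X_1+i(2\theta_1-\theta_3)$ |
| $-\theta_1$ | $(2,1)$ | $-\beta$ | $(-\gamma/s,\ s)$ | $-\log X_1-i(2\theta_1-\theta_3+2\pi)$ |
| $\theta_3$ | $(3,2)$ | $\beta$ | $(1,\ \gamma/s)$ | $-\log X_3+i(2\theta_3-\theta_1-\pi)$ |
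| $-\theta_3$ | $(2,3)$ | $\beta$ | $(\gamma,\ 1/s)$ | $-\log X_3-i(2\theta_3-\theta_1+\pi)$ |

We use the parabolic cylinder model of Its [I] (see also [DZ]). Put
$$m_1:=\frac{e^{3\pi i/4+i\pi q/2}\,\Gamma(1+q)}{\sqrt{2\pi}}\,\nu_1,\qquad m_2:=\frac{e^{\pi i/4+i\pi q/2}\,\Gamma(1-q)}{\sqrt{2\pi}}\,\nu_2,$$
so that $m_1m_2=iq$, and
$$\mathbf\Xi(\zeta):=\begin{pmatrix}p_1^{-q}D_q(p_1\zeta)&m_1p_2^{1+q}D_{-q-1}(p_2\zeta)\\ m_2p_1^{1-q}D_{q-1}(p_1\zeta)&p_2^{q}D_{-q}(p_2\zeta)\end{pmatrix}.$$
The unimodular numbers $(p_1,p_2)$ have arguments $(-\pi/4,-3\pi/4)$ for $\operatorname{Im}\zeta>0$ and $(3\pi/4,\pi/4)$ for $\operatorname{Im}\zeta<0$.

The connection formulae and expansions of $D_q$ [DLMF, §§12.2, 12.9] give $\mathbf\Xi_+=\mathbf\Xi_-\mathbf\Sigma$ on $\mathbb R$. With $\sigma_3=\operatorname{diag}(1,-1)$, they also give
$$\mathbf\Xi=\mathbf m\,(\zeta^qe^{i\zeta^2/4})^{\sigma_3}\mathbf T,\qquad\det\mathbf m=1,$$
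$$\mathbf m=\mathbb I+\frac1\zeta\begin{pmatrix}0&m_1\\m_2&0\end{pmatrix}+\frac1{2i\zeta^2}\begin{pmatrix}q(q-1)&0\\0&-q(q+1)\end{pmatrix}+O(\zeta^{-3}).\tag{3.4}$$
In closed subsectors of the upper and lower half-planes this holds with $\mathbf T=\mathbb I$. In closed subsectors of the right and left half-planes it holds with $\mathbf T=\mathbf T_\pm$ for $\pm\operatorname{Im}\zeta>0$. Here $\mathbf\Sigma=\mathbf T_-^{-1}(\text{diagonal})\mathbf T_+$ is the unipotent triangular factorization in which $\mathbf T_+$ is upper triangular on the right and lower triangular on the left. The expansion is locally uniform in $\beta$, so it may be differentiated in $\beta$.

Define a conformal coordinate on the square by $\zeta^2/2=\int_a^\theta(v_j-v_k)$, with
$$\zeta=\sqrt{t|\sin a|}\,(\theta-a)(1+O(c_0)).$$
Let $\mathbf B:=\mathbf Z(\zeta^qe^{i\zeta^2/4})^{-\sigma_3}$ above the axis and $\mathbf B:=\mathbf Z\mathbf D_a(\zeta^qe^{i\zeta^2/4})^{-\sigma_3}$ below it. The diagonal matrix $\mathbf B$ has no jump, and it and its inverse are bounded near $a$. Hence it is analytic. The local solution is
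$$\mathbf\Psi_a:=\begin{cases}\mathbf B\,\mathbf\Xi(\zeta)\mathbf V_+,&\operatorname{Im}\theta>0,\\ \mathbf B\,\mathbf\Xi(\zeta)\mathbf D_a^{-1}\mathbf V_-,&\operatorname{Im}\theta<0.\end{cases}$$

Put $\eta:=B_{jj}/B_{kk}$. Above the axis, $\eta=(E_{jj}/E_{kk})(a)\cdot(\Delta_{jj}/\Delta_{kk})\,\zeta^{-2q}$. The logarithm of $\Delta_{jj}/\Delta_{kk}$ is $\pm q(2f_1-f_3)$ at $\pm\theta_1$ and $\pm q(2f_3-f_1)$ at $\pm\theta_3$. Letting $\theta\downarrow a$ gives
$$\eta(a)=(E_{jj}/E_{kk})(a)\,e^{q\omega_a},\tag{3.5}$$
with $\omega_a$ as in the table.

Finally let $\mathbf G:=\mathbf B\mathbf m\mathbf B^{-1}$. Where the square meets a strip, $\mathbf\Psi_a=\mathbf G\mathbf Z\mathbf U_\pm$. Where it meets a cap, $\mathbf\Psi_a=\mathbf G\mathbf Z\mathbf V_\pm$. On these overlaps $\zeta^{\pm1}=O_\delta(\Lambda^{\pm1/2})$ and $\eta^{\pm1}=O_\delta(\Lambda^{\mp\operatorname{Re}q})$. Thus
$$\mathbf G-\mathbb I=\frac1\zeta\begin{pmatrix}0&m_1\eta\\m_2/\eta&0\end{pmatrix}+O_\delta(\mathcal E^2)=O_\delta(\mathcal E),\qquad\dot{\mathbf G}=O_\delta(\mathcal E).\tag{3.6}$$

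#### 3.2.2. Passage to a $\bar\partial$ problem and its solution.

Take a smooth partition of unity $\psi_\alpha$ subordinate to the patches, with gradients $O(1/w)$. Set
$$\mathbf F:=\sum_\alpha\psi_\alpha\mathbf\Psi_\alpha,\qquad\mathbf W:=(\bar\partial\mathbf F)\mathbf F^{-1},\qquad\bar\partial=\partial/\partial\bar z .$$
The matrix $\mathbf F$ has exactly the jump $\mathbf S$, and $\mathbf F\mathbf\Psi_\alpha^{-1}=\mathbb I+O_\delta(\mathcal E)$ on each patch. The matrix $\mathbf W$ is smooth across the circle and compactly supported. By (3.3),
$$\mathbf W=\sum_a\bar\partial\psi_a\,(\mathbf G-\mathbb I)\left(\mathbb I+\psi_a(\mathbf G-\mathbb I)\right)^{-1}+\text{a negligible term},\tag{3.7}$$
where the sum runs over the four squares.

**$\bar\partial$ Problem 3.1.** *Find a $3\times3$ matrix $\mathbf H$ as follows.*

- **Regularity.** *$\mathbf H$ is continuous on $\mathbb C$.*
- **Differential Equation.** *$\bar\partial\mathbf H=-\mathbf H\mathbf W$ in the sense of distributions.*
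- **Normalization.** *$\mathbf H\to\mathbb I$ as $z\to\infty$.*

It suffices to solve
$$\mathbf H(z)=\mathbb I+\frac1\pi\iint\frac{\mathbf H(z')\mathbf W(z')}{z'-z}\,dA'.\tag{3.8}$$
Each summand in (3.7) is $O_\delta(\mathcal E/w)$ and is supported in a set of diameter $O(w)$. So the integral operator in (3.8) has norm $O_\delta(\mathcal E)$ on bounded continuous functions. Its Neumann series gives $\mathbf H=\mathbb I+O_\delta(\mathcal E)$.

Then $\mathbf\Phi:=\mathbf H\mathbf F$ solves Riemann-Hilbert Problem 2.1. On each patch
$$\mathbf R_\alpha:=\mathbf\Phi\mathbf\Psi_\alpha^{-1}\ \text{ is analytic and equals }\ \mathbb I+O_\delta(\mathcal E).\tag{3.9}$$

### 3.3. Proofs of the theorems of §3.1.

#### 3.3.1. The determinant and the inverse. Proof of Theorem 3.1.

Cut the band $|\operatorname{Im}\theta|\le2w$ into eight boxes along the lines $\operatorname{Re}\theta=a\pm2w$. Each box lies in a strip or a square, at distance at least $w$ from its boundary. We drop the index $\alpha$.

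Differentiating the jump condition gives $\mathbf\Psi_+\mathbf S^{-1}\dot{\mathbf S}\mathbf\Psi_+^{-1}=\dot{\mathbf\Psi}_+\mathbf\Psi_+^{-1}-\dot{\mathbf\Psi}_-\mathbf\Psi_-^{-1}$. Insert this in (2.3) and apply Cauchy's theorem in both halves of each box:
$$\partial_\beta\log\det M=-\frac1{2\pi i}\sum_{\rm boxes}\oint\operatorname{tr}\left[(\mathbf R^{-1}\mathbf R'+\mathbf\Psi'\mathbf\Psi^{-1})\,\dot{\mathbf\Psi}\mathbf\Psi^{-1}\right]d\theta .$$

On the boundary of a box, $\mathbf\Psi=\mathbf G\mathbf Z\mathbf C$. Here $\mathbf C$ is one of the constant matrices $\mathbf U_\pm,\mathbf V_\pm$, and $\mathbf G=\mathbb I$ for the strips. Therefore
$$\mathbf G^{-1}\mathbf\Psi'\mathbf\Psi^{-1}\mathbf G=\mathbf G^{-1}\mathbf G'+\mathbf Z'\mathbf Z^{-1},$$
$$\mathbf G^{-1}\dot{\mathbf\Psi}\mathbf\Psi^{-1}\mathbf G=\mathbf G^{-1}\dot{\mathbf G}+\dot{\mathbf\Delta}\mathbf\Delta^{-1}+\mathbf Z\dot{\mathbf C}\mathbf C^{-1}\mathbf Z^{-1}.$$
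The last summand has zero diagonal and obeys the bounds in (3.3).

By Cauchy's estimate, $\mathbf R'$ and $\mathbf G'$ are $O_\delta(\mathcal E/w)$. The terms containing them therefore contribute $O_\delta(\mathcal E)$ on the vertical sides and on the horizontal sides of the square boxes.

On the remaining horizontal sides $\mathbf G'=0$. Up to a negligible error, the term containing $\mathbf R'$ there is $\operatorname{tr}(\mathbf R_0^{-1}\mathbf R_0'\dot{\mathbf\Delta}\mathbf\Delta^{-1})\,d\theta$, where $\mathbf R_0=\mathbf\Phi\mathbf Z^{-1}$. This differential is holomorphic on the caps, so its integral over each circle $\operatorname{Im}\theta=\pm2w$ vanishes. The sides in question thus contribute minus its integral over the horizontal sides of the square boxes, which is $O_\delta(\mathcal E)$ by (3.9). We conclude that
$$\partial_\beta\log\det M=-\frac1{2\pi i}\sum_{\rm boxes}\oint\operatorname{tr}\left[\mathbf Z'\mathbf Z^{-1}\left(\dot{\mathbf\Delta}\mathbf\Delta^{-1}+\mathbf G^{-1}\dot{\mathbf G}\right)\right]d\theta+O_\delta(\mathcal E).\tag{3.10}$$

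In the first term of (3.10) the vertical sides cancel. The part $\mathbf\Delta'\mathbf\Delta^{-1}$ of $\mathbf Z'\mathbf Z^{-1}$ gives a differential holomorphic on the caps, and contributes nothing. For the part $\mathbf E'\mathbf E^{-1}$, collapse the contours onto the circle. The contribution is
$$i\int_{-\theta_1}^{\theta_1}(v_2-v_1)\,d\theta-i\int_{-\theta_3}^{\theta_3}(v_2-v_3)\,d\theta=2\pi i\mathcal N .$$

The second term of (3.10) occurs only for the squares. There $\mathbf G^{-1}\dot{\mathbf G}$ is traceless, and (3.4) gives
$$(\mathbf G^{-1}\dot{\mathbf G})_{jj}=\frac1{\zeta^2}\left[\frac{(2q-1)\dot q}{2i}-m_1\dot m_2+iq\frac{\dot\eta}\eta\right]+O_\delta(\Lambda^{-3/2}).$$
Also $d\log(Z_{jj}/Z_{kk})=i\zeta\,d\zeta+O_\delta(1/w)\,d\theta$. Take the residue at $\zeta=0$, and use (3.5), $m_1m_2=iq$ and $q\dot q=\beta$. Up to $O_\delta(\Lambda^{-1/2})$, the crossing $a$ contributes
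$$-\beta+\frac q2\,\partial_\beta\log\frac{m_1}{m_2}+\beta\omega_a=\frac12\partial_\beta\log[G(1+\beta)G(1-\beta)]+\frac q2\,\partial_\beta\log\frac{\nu_1}{\nu_2}+\beta\omega_a .$$
The equality follows from the identity
$$\frac d{dq}\log[G(1+q)G(1-q)]=-2q+q\frac d{dq}\log\frac{\Gamma(1+q)}{\Gamma(1-q)} .$$
From the table,
$$\sum_a\frac q2\,\partial_\beta\log\frac{\nu_1}{\nu_2}=4\pi i\beta,\qquad\sum_a\omega_a=-4\log X-4\pi i .$$
Integrating (3.10) along the segment from $\beta=0$, where $\det M=1$, proves (3.1).

We turn to (3.2). Since $\mathbf\Delta$ is diagonal, (3.8) gives $Y_{13}=-\pi^{-1}\iint(\mathbf H\mathbf W)_{13}\,dA$. The indices $1$ and $3$ never cross, so $W_{13}$ is negligible and $H_{13}=O_\delta(\mathcal E^2)$. Consequently
$$Y_{13}=-\frac1{\pi^2}\iint\!\!\iint\frac{W_{12}(z')W_{23}(z)}{z'-z}\,dA'\,dA+O_\delta(\mathcal E^3).$$
Insert (3.6) and (3.7). Each $\psi_a$ equals $1$ near $e^{ia}$, so the Cauchy-Pompeiu formula gives
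$$Y_{13}=\sum_{a=\pm\theta_1}\ \sum_{a'=\pm\theta_3}\frac{g_a\,g_{a'}}{e^{ia'}-e^{ia}}+O_\delta(\mathcal E^3).$$
Here $g_a$ and $g_{a'}$ are the residues in $z$ of the leading term of (3.6), in the positions $(1,2)$ and $(2,3)$ of the $3\times3$ matrix.

The three terms involving a negative crossing are $O_\delta(\mathcal E^2\Lambda^{-2\operatorname{Re}\beta})=O_\delta(\Lambda^{-1})$. This is $O_\delta(\mathcal E^3)$ when $\operatorname{Re}\beta\ge1/4$. In the remaining term,
$$g_{\theta_1}=\frac{ie^{i\theta_1}}{\sqrt{t\sin\theta_1}}\,(m_1\eta)\big|_{\theta_1},\qquad g_{\theta_3}=\frac{ie^{i\theta_3}}{\sqrt{t\sin\theta_3}}\,(m_2/\eta)\big|_{\theta_3}.$$
By the table and (3.5),
$$\frac{\eta|_{\theta_1}}{\eta|_{\theta_3}}=e^{-i\pi\mathcal N-i\beta(\theta_1+\theta_3-\pi)}X^{2\beta},\qquad m_1|_{\theta_1}\,m_2|_{\theta_3}=\frac i\pi e^{-i\pi\beta}\,\Gamma(1-\beta)^2\sin\pi\beta .$$
Multiplying out gives the leading term of (3.2). Since $X^{-1}=O_\delta(\Lambda^{-1})$ and $X_0\le C\Lambda$, the reciprocal of that term is $O_\delta(\mathcal E^{-2})$. The relative error is therefore $O_\delta(\mathcal E)$. ∎

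#### 3.3.2. Continuation to $\beta=1/2$. Proof of Theorem 3.2.

We may assume $x<y$. The function $T(\beta):=\operatorname{adj}(M)(x,y)$ is entire. The product of the leading terms in (3.1) and (3.2) is
$$T_0(\beta):=e^{i(\beta-\frac12)(2\pi\mathcal N-\theta_1-\theta_3)}\,\frac{X^{2\beta(1-\beta)}\,[G(1+\beta)G(2-\beta)]^2\sin\pi\beta}{X_0}.$$
It is analytic and nonzero on the rectangle $|\operatorname{Re}\beta-\frac12|\le\frac18$, $|\operatorname{Im}\beta|\le1$. We estimate $T/T_0-1$ on the boundary of this rectangle.

On the left side it is $O(\Lambda^{-1/16})$, by Theorem 3.1. Both $T$ and $T_0$ are conjugated when $\beta$ is replaced by $1-\bar\beta$. So the same bound holds on the right side.

On the horizontal sides, use the eigenvalues $\xi_l\in[0,1]$ of $\Pi_{[x,y]}$. We have $|1-\gamma\xi_l|\le1-\xi_l+|s|\xi_l$, and the right side is at least $e^{-2\pi}$. By (3.1) at the point $i\operatorname{Im}\beta$,
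$$|T(\beta)|\le e^{2\pi}\prod_l(1-\xi_l+|s|\xi_l)\le CX^2e^{-2\pi\mathcal N\operatorname{Im}\beta}.$$
On these sides $\operatorname{Re}[\beta(1-\beta)]\ge1$. Since $X\ge1$ and $X_0\le C\Lambda$, it follows that $|T/T_0|\le C\Lambda$.

The harmonic function $-\frac1{16}+\frac1{32}\operatorname{Re}\cos(8\beta-4)$ is at least $-\frac1{16}$ on the vertical sides and at least $1$ on the horizontal sides. Its product with $\log\Lambda$ therefore majorizes the subharmonic function $\log|T/T_0-1|$, up to an additive constant. At the center this gives
$$T(\tfrac12)=T_0(\tfrac12)\left(1+O(\Lambda^{-1/32})\right).$$

Using $2t\sin\frac{\theta_1-\theta_3}2\sin\frac{\theta_1+\theta_3}2=y+1-x$, we find
$$\tfrac12T_0(\tfrac12)=A\,\frac{(\sin\theta_1\sin\theta_3)^{1/4}}{(y+1-x)^{1/2}} .$$
Replacing $y+1$ by $y$ costs a relative error $O(1/L)$. Finally $x+N\ge t+L$, so (F1), (F2) and (2.1) show that $r(x,y)-\frac12T(\frac12)$ is negligible. ∎

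## 4. Occupation Numbers

### 4.1. Asymptotic behavior of the density matrix as an operator.

For $0\le h\le2$, let $\mathcal K_h$ be the operator on $L^2(0,1)\subset L^2(\mathbb R)$ with kernel
$$\mathcal K_h(u,v):=A\,\frac{[u(2-hu)\,v(2-hv)]^{1/8}}{|u-v|^{1/2}} .$$
It is compact and depends continuously on $h$ in norm. It is strictly positive on $L^2(0,1)$, because $|u|^{-1/2}$ has a positive Fourier transform. Its eigenvalues $\mu_1(h)\ge\mu_2(h)\ge\cdots$ are thus positive continuous functions on $[0,2]$.

Put $u_x:=(t-x)/(ht)$ and $\varphi_x:=i^{-x}\sqrt{ht}\,\chi_{(u_{x+1},u_x]}$. Define an isometry $\mathcal J:\ell^2(\mathbb Z)\to L^2(\mathbb R)\oplus L^2(\mathbb R)$ by
$$\mathcal Je_x:=\varphi_x\oplus0\quad(x\ge x^*),\qquad\mathcal Je_{x^*}:=0\oplus\varphi_x\quad(x>x^*).$$
It rescales each half of the lattice and removes the momentum $\pm\pi/2$.

**Theorem 4.1.** *There is an absolute constant $c>0$ such that, uniformly for $t_0\le t\le N^{3-\epsilon_0}$,*
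$$\left\|\Lambda^{-1/2}\mathcal J\rho\mathcal J^*-\mathcal K_h\oplus\mathcal K_h\right\|=O(\Lambda^{-c}).$$

**Corollary 4.1** (Growth and decay). *For each fixed $j$, both $\lambda_{2j-1}$ and $\lambda_{2j}$ equal $1+O(\Lambda^{-c})$ times*
$$\begin{cases}2^{3/4}\mu_j(2)\,t^{1/2},&t_0\le t\le N/2,\\[2pt]\mu_j(N/t)\,N^{3/4}\,t^{-1/4},&N/2\le t\le N^{3-\epsilon_0}.\end{cases}$$
*As $N\to\infty$, the maximum of $\lambda_1$ over these times is asymptotic to $\sqrt N\,\max_{0\le h\le2}h^{1/4}\mu_1(h)$.*

*Proof.* By the min-max principle, both eigenvalues are $\Lambda^{1/2}(\mu_j(h)+O(\Lambda^{-c}))$. For the last assertion, note that $\Lambda^{1/2}\le h^{1/4}\sqrt N$, with equality when $t\ge N/2$. ∎

**Corollary 4.2** (Momentum peaks). *Let $n(k):=\sum_{x,y}e^{-ik(x-y)}\rho(x,y)$, and let $N\to\infty$ with $t/N>0$ fixed. For each real $p$,*
$$\frac{n\left(\pm\left(\frac\pi2+\frac p{ht}\right)\right)}{ht\,\Lambda^{1/2}}\longrightarrow\int_0^1\!\!\int_0^1e^{ip(u-v)}\mathcal K_h(u,v)\,du\,dv>0 .$$
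*For fixed $k\not\equiv\pm\pi/2$ modulo $2\pi$, we have $n(k)=o(ht\,\Lambda^{1/2})$.*

*Proof.* We have $|\rho(x,y)|^2\le P(x,x)P(y,y)$. By the Bessel bound in (F1), the sum may be restricted to $|x|,|y|\le Ct$.

Apply $(ht)^{-1/2}\mathcal J$ to the truncated plane wave $e^{ikx}$. The result is bounded in $L^2\oplus L^2$. At a peak, one component converges on $(0,1)$ to $e^{-ipu}$, up to a constant phase, and the other tends weakly to zero. For fixed $k\not\equiv\pm\pi/2$ both tend weakly to zero. Now use Theorem 4.1 and the compactness of $\mathcal K_h$. ∎

### 4.2. Upper bounds for the density matrix.

#### 4.2.1. Decay governed by the number of Fermi points.

We use the bound $|J_n(t)|\le Ct^{-1/3}$ and Debye's formulae [DLMF, §§10.19, 10.20]. If $n=t\cos\theta$ is an integer, $0<\theta<\pi$, and $t\sin^3\theta\ge1$, then
$$J_n(t)=\sqrt{\frac2{\pi t\sin\theta}}\left(\cos\Theta_n+O\Big(\frac1{t\sin^3\theta}\Big)\right),\qquad J_n'(t)=-\sqrt{\frac{2\sin\theta}{\pi t}}\left(\sin\Theta_n+O\Big(\frac1{t\sin^3\theta}\Big)\right),\tag{4.1}$$
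where $\Theta_n=t\sin\theta-n\theta-\pi/4$.

Let $d(x)$ be the distance from $x$ to the set of fronts $\{\pm t,\ -N\pm t\}$. Call $x$ *regular* if $d(x)\ge t^{1/3+\epsilon}$ and $x$ lies in the right lobe or in the overlap zone. Put $m=1$ in the lobe and $m=2$ in the overlap zone.

The $2m$ *Fermi points* at $x$ are $\pm\phi_l(x)$, $1\le l\le m$, where
$$\phi_1(x):=\arccos\frac xt,\qquad\phi_2(x):=\arccos\frac{x+N}t,\qquad\phi_1-\phi_2=\int_x^{x+N}\frac{d\xi}{\sqrt{t^2-\xi^2}} .$$
Let $\vartheta(x)$ be the least distance between them modulo $2\pi$. These formulae show that $\vartheta$ changes by at most a constant factor within distance $\frac34d(x)$ of $x$.

Summing $J_n(t)^2\le C(t^2-n^2)^{-1/2}$ over $x<n\le x+N$ gives
$$P(x,x)\le C\sqrt h\quad\text{for all }x,\qquad P(x,x)\le C(\phi_1-\phi_2)\quad\text{for regular }x\text{ with }m=2.\tag{4.2}$$
In the first bound, the indices within $t^{1/3+\epsilon}$ of $\pm t$ contribute $O(t^{-1/3+\epsilon})=O(\sqrt h)$, and those farther out are negligible. When $h=2$ that bound is trivial.

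**Proposition 4.1.** *If $x$ is regular and $0<|x-y|\le d(x)/2$, then*
$$|\rho(x,y)|\le C\sqrt{P(x,x)P(y,y)}\ \left(1+\vartheta(x)|x-y|\right)^{-m/2+\epsilon}.$$

*Proof.* Let $K$ be the compression of $P$ to the sites strictly between $x$ and $y$. For a constant $R>0$ put $f(\lambda):=\min(R,-\log|1-2\lambda|)$, a continuous nonnegative function on $[0,1]$. Both $|\det(1-2K)|$ and $\|\operatorname{adj}(1-2K)\|$ are at most $e^{R-\operatorname{tr}f(K)}$. Since $\sum_jP(x,j)^2=P(x,x)$, formula (2.2) gives
$$|\rho(x,y)|\le3\sqrt{P(x,x)P(y,y)}\ e^{R-\operatorname{tr}f(K)}.\tag{4.3}$$

Let $x_0$ be either endpoint, $x$ or $y$. Consider any sequence of admissible parameters and of scales $\sigma$ with $\sigma\vartheta\to\infty$ and $\sigma/|x-y|\to0$. We claim that
$$\liminf\sum_{\sigma<|j-x_0|\le2\sigma}f(K)(j,j)\ \ge\ 2m\,\frac{\log2}{2\pi}\int_{\mathbb R}f\left(\frac{1+\tanh\pi\xi}2\right)d\xi,\tag{4.4}$$
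where $j$ runs over sites between $x$ and $y$.

Assume this for the moment. As $R\to\infty$ the integral tends to $-\int\log|\tanh\pi\xi|\,d\xi=\pi/4$. Hence there are constants $R$ and $C_1\ge 5$ such that the sum in (4.4) is at least $(\frac m4-\frac\epsilon2)\log2$ whenever $C_1/\vartheta\le\sigma\le|x-y|/C_1$. Adding over dyadic $\sigma$ and over both endpoints gives
$$\operatorname{tr}f(K)\ge\left(\tfrac m2-\epsilon\right)\log(1+\vartheta|x-y|)-C .$$
Together with (4.3), this proves the proposition.

We prove (4.4) for the left endpoint; the other case is the same.

*Step 1: the kernel near $x_0$.* The Bessel recurrences give
$$(j-k)\Pi(j,k)=\tfrac t2(J_j'J_k-J_jJ_k')-\tfrac12(j-k)J_jJ_k .$$
For $l\le m$ we have $d\le t\sin^2\phi_l$ and $\vartheta\le\pi\sin\phi_l$. Also $\sigma=o(d)$. So on any window $|j-x_0|\le C\sigma$ we have $t\sin^3\phi_l\to\infty$ and $\sigma/(t\sin\phi_l)\to0$, and $\sin\phi_l$ is constant up to a factor $1+o(1)$.

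Apply (4.1), using (F1) to discard $\Pi(j+N,k+N)$ when $m=1$. Uniformly on the window,
$$(j-k)P(j,k)=\sum_{a=1}^{2m}\frac{\pm1}{2\pi i}\,e^{i(S_a(j)-S_a(k))}+o(1).\tag{4.5}$$
Here the $S_a$ are antiderivatives of the Fermi points, and the sign depends only on $a$.

For $a\ne b$, the derivative of $S_a-S_b$ stays at distance at least $c\vartheta$ from $2\pi\mathbb Z$. It has at most two intervals of monotonicity, since the $\phi_l$ are decreasing and $\phi_1-\phi_2$ is convex. The Kusmin-Landau inequality [GK, Theorem 2.1] states that an exponential sum is $O(1/\vartheta)$ if the derivative of its phase is monotone and stays at distance $\vartheta$ from $2\pi\mathbb Z$. Hence
$$\sum_{j\in B}e^{i(S_a(j)-S_b(j))}=o(\sigma)\quad\text{uniformly over subintervals }B\text{ of the window.}\tag{4.6}$$

*Step 2: the limiting operator.* Define contractions $V_a:L^2(\mathbb R)\to\ell^2(\mathbb Z)$ by
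$$(V_ag)(j):=e^{iS_a(j)}\sqrt\sigma\int_{(j-x_0-1)/\sigma}^{(j-x_0)/\sigma}g(u)\,du,$$
with the real phase $S_a$ extended arbitrarily beyond the fronts. Then $V_a^*V_a\to1$ strongly. By (4.6) and summation by parts, $V_a^*V_b\to0$ weakly for $a\ne b$.

Let $\mathcal B$ be a weak limit point of $V_a^*PV_a$, so that $0\le\mathcal B\le1$. By (4.5) and (4.6), its matrix elements between test functions with disjoint supports are given by the kernel $\pm1/(2\pi i(u-v))$. This is the off-diagonal kernel of one of the two Hardy projections, which we call $\mathcal B_a$.

It follows that $\mathcal B-\mathcal B_a$ commutes with indicators of intervals, and so is multiplication by a real function. Test the inequalities $0\le\mathcal B\le1$ on $g(u)e^{i\xi u}$ and let $\xi\to\pm\infty$. This shows that the function is both nonnegative and nonpositive. Thus $V_a^*PV_a\to\mathcal B_a$ weakly.

Both $P$ and $\mathcal B_a$ are projections, so expanding the square gives $\|PV_ag-V_a\mathcal B_ag\|\to0$ for every $g$. In the same sense, $V_a$ intertwines the indicator of the sites between $x$ and $y$ with $\chi:=\chi_{(0,\infty)}$. By polynomial approximation,
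$$\|f(K)V_ag-V_af(\chi\mathcal B_a\chi)g\|\to0 .$$

*Step 3: the trace.* Take any finite orthonormal family $g_n\in C_c^\infty(1,2)$. The vectors $V_ag_n$ are asymptotically orthonormal and are eventually supported in $\sigma<j-x_0\le2\sigma$. Since $f\ge0$, the left side of (4.4) is at least
$$\sum_a\operatorname{tr}\left[\chi_{(1,2)}\,f(\chi\mathcal B_a\chi)\,\chi_{(1,2)}\right].$$
The unitary substitution $u=e^\tau$ turns $\chi\mathcal B_a\chi$ into $\frac12$ plus principal value convolution with $\pm1/(4\pi i\sinh(\tau/2))$. This is the Fourier multiplier $\frac12(1\mp\tanh\pi\xi)$. The interval $(1,2)$ becomes an interval of length $\log2$, and (4.4) follows. ∎

#### 4.2.2. Absence of coherence between the lobes.

**Proposition 4.2.** *If $x\in I^*$ and $y\in I$, then $\rho(x,y)$ is negligible.*

*Proof.* Let $n:=\lfloor-N/2\rfloor$ and $t':=\max(0,\ t-N/2+L/2)$. Then $0\le t-t'\le(N-L)/2$. Consider the projection
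$$\tilde\Pi:=\Omega_{t'}\chi_{\{j<n\}}\Omega_{t'}^{-1}.$$
The commutator $[P,\tilde\Pi]$ is unitarily equivalent to
$$\left[\Omega_{t-t'}\chi_{[-N,-1]}\Omega_{t-t'}^{-1},\ \chi_{\{j<n\}}\right].$$
By (F1), applied at the sites $0$ and $-N$, it has negligible trace norm.

Since $t-ht=-N/2+|t-N/2|$, the sites $x$ and $y$ lie on opposite sides of $n$, at distance at least $t'+L/2-1$ from it. Put $Z:=\tilde\Pi_{[x,y]}$. By (F1) again, the following are negligible: the trace norm of $[Z,P_{[x,y]}]$, the vector $Ze_x-e_x$, and the vector $Ze_y$.

Now conjugate $1-2P_{[x,y]}$ by the unitary $e^{iZ}$. By (F2), the $(x,y)$ entry of the adjugate changes negligibly. On the other hand, the adjugate is itself conjugated by $e^{iZ}$. So that entry is multiplied by $e^{i}\neq1$, up to a negligible error. Hence it is negligible, and (2.1) applies. ∎

### 4.3. Proof of Theorem 4.1.

Since $\rho\ge0$, we have $\|\rho_B\|=\|\rho^{1/2}\chi_B\rho^{1/2}\|$. Therefore
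$$\|\rho_{B\cup B'}\|\le\|\rho_B\|+\|\rho_{B'}\|,\qquad\|\chi_B\,\rho\,\chi_{B'}\|^2\le\|\rho_B\|\,\|\rho_{B'}\|.\tag{4.7}$$

We first record a consequence of Proposition 4.1. For regular $x$ in the lobe, $\vartheta(x)\ge\sqrt{d(x)/t}$. With (4.2) this gives
$$|\rho(x,y)|\le Ct^\epsilon h^{1/2}t^{1/4}|x-y|^{-3/4}\qquad\text{for }0<|x-y|\le d(x)/2 .$$
Hence
$$\sum_{y:\ |x-y|\le\min(L,\,d(x)/2)}|\rho(x,y)|\le Ct^\epsilon h^{1/2}(tL)^{1/4}=Ct^\epsilon\Lambda^{1/2-\kappa/4}.\tag{4.8}$$

#### 4.3.1. The complement of $I\cup I^*$.

Call this set $E$. By reflection and (4.7), it is enough to consider its sites with $x\ge x^*$. They fall into four classes.

*Sites near the fronts.* There are $O(t^{1/3+\epsilon})$ sites with $d(x)<t^{1/3+\epsilon}$. By (4.2), the trace of $\rho$ over them is $O(t^{1/3+\epsilon}\sqrt h)=O(t^\epsilon\Lambda^{1/3})$.

*Frozen sites.* Suppose $d(x)\ge t^{1/3+\epsilon}$ and $x$ is not regular. Then either $x>t$ or $t-N<x<-t$. Over the first region the trace of $\rho$ is negligible, by (F1). In the second region write
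$$\rho(x,y)=\langle b_xb_y^*\rangle_t+(2P(x,x)-1)\,\chi_{\{x=y\}} .$$
The first term is a positive semidefinite matrix whose trace over the region, $\sum(1-P(x,x))$, is negligible. So the compression of $\rho$ to the frozen sites has norm $O(1)$.

*Regular sites in the overlap zone.* Here $\vartheta=\min(2\phi_2,\ \phi_1-\phi_2,\ 2\pi-2\phi_1)$, and the first and third entries are at least $ct^{-1/3}$. The two bounds in (4.2) therefore give
$$P(x,x)/\vartheta(x)\le C\Lambda^{1/3}.$$
Divide these sites into $O(\log t)$ intervals, on each of which $|x-y|\le d(x)/2$ for all pairs. By Proposition 4.1 with $m=2$, the absolute row sums of $\rho$ on each interval are $O(t^\epsilon\Lambda^{1/3})$. The same bound then holds for the norm of the compression.

*Regular sites of the lobe outside $I$.* These lie in two intervals of length $L$. Divide them in the same way into $O(\log t)$ intervals and apply (4.8) to each.

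Adding the four bounds, and taking $\epsilon$ small in terms of $\epsilon_0\kappa$, we obtain
$$\|\rho_E\|=O(\Lambda^{1/2-\kappa/5}).\tag{4.9}$$

#### 4.3.2. The lobes.

For $x,y\in I$, the kernel of $\Lambda^{-1/2}\mathcal J\rho_I\mathcal J^*$ on the cell $(u_{x+1},u_x]\times(u_{y+1},u_y]$ is $ht\,\Lambda^{-1/2}r(x,y)$. If $|x-y|\ge L/2$, Theorem 3.2 shows that it equals
$$\mathcal K_h(u,v)\left(1+O(\Lambda^{-1/32})\right)$$
throughout the cell. The kernel $\mathcal K_h$ is nonnegative, so these relative errors produce an operator of norm $O(\Lambda^{-1/32})$.

Since $d\ge L$ on $I$, the estimate (4.8) covers all cells with $|x-y|<L/2$. They contribute an operator of norm $O(\Lambda^{-\kappa/5})$.

The part of $\mathcal K_h$ not yet accounted for is supported where $|u-v|\le\delta$, or where $u$ or $v$ lies within $2\delta$ of $\{0,1\}$. By Schur's test and the bound $\mathcal K_h(u,v)\le C|u-v|^{-1/2}$, its norm is $O(\delta^{1/4})$. Thus
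$$\left\|\Lambda^{-1/2}\mathcal J\rho_I\mathcal J^*-\mathcal K_h\oplus0\right\|=O(\Lambda^{-\kappa/5}).$$
By reflection, the same holds for $\rho_{I^*}$ and $0\oplus\mathcal K_h$.

The block of $\rho$ joining $I$ to $I^*$ has $O(t^2)$ entries, so it is negligible by Proposition 4.2. By (4.7) and (4.9), the blocks joining $E$ to $I\cup I^*$ have norm $O(\Lambda^{1/2-\kappa/10})$. This proves Theorem 4.1 with $c=\kappa/10$. ∎
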